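\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Ee}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\minexp}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}
\title[SRB measures for billiards on polytopes]{Hyperbolicity and SRB measures for contracting billiards on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

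\begin{abstract}
We consider billiards in convex polytopes of $\Rr^d$ whose reflection law pulls the outgoing velocity towards the normal. We prove that on a generic polytope all invariant measures are hyperbolic, whatever the contracting law. This removes the hypothesis on escaping times from a theorem of Duarte, Gaiv\~ao and Soufi. We then prove that on each such polytope, for an open and dense set of increasing laws, there are finitely many ergodic SRB measures and their basins cover almost all of the phase space. We also give an explicit expansion estimate that holds on every polytope. Acute simplexes show that uniform hyperbolicity can fail for open sets of laws when $d\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

A particle moves along straight lines inside a convex polytope $P\subset\Rr^d$. When it meets a face at an angle $\theta$ with the normal, it leaves in the plane of incidence at the angle $f(\theta)$, where $f$ is a contraction fixing $0$. The map $\Phi$ from one collision to the next is the \emph{contracting billiard map}. Planar billiards of this kind were studied in \cite{MPS,SRB1}. Del Magno, Lopes Dias, Duarte and Gaiv\~ao \cite{SRB2} proved that a polygon without parallel sides facing each other has, for every increasing contracting law, finitely many ergodic SRB measures whose basins have full measure.

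The case $d\ge3$ was taken up by Duarte, Gaiv\~ao and Soufi \cite{DGS}. They found an invariant splitting $E^s\oplus E^{cu}$, with $E^s$ contracted and $E^{cu}$ not contracted. Their main theorem concerns \emph{spanning} polytopes, in which any $d$ face normals are linearly independent. It states that if the normals at any $k$ consecutive collisions of an orbit span $\Rr^d$, then $D\Phi^{2k}$ expands $E^{cu}$ by a definite factor, which is obtained by compactness. The least such $k$ is the \emph{escaping time} $T$. They deduce that an ergodic measure is hyperbolic if $T$ is integrable, and they bound $T$ for obtuse polytopes and for laws close to the specular one. We know of no later improvement, and of no result on SRB measures for these billiards when $d\ge3$.

Two difficulties separate polytopes from polygons. The first is that orbits may zigzag near an acute edge for arbitrarily long times. Then $T$ can be infinite almost everywhere, as we show in section~\ref{sec:ex}. Our first result needs no assumption on $T$.

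\begin{theorem}\label{thA}
On a spanning polytope, for any contracting reflection law, every invariant probability measure of $\Phi$ is hyperbolic.
\end{theorem}

The second difficulty is the cutting of unstable manifolds by singularities. In a polygon, the number of branches of $\Phi^n$ meeting at a point grows linearly with $n$ \cite{SRB2}. In a tetrahedron it can grow exponentially. We show that for most laws the expansion of volume still prevails.

\begin{theorem}\label{thB}
For every spanning polytope there is an open and dense set of increasing contracting laws for which $\Phi$ has finitely many ergodic SRB measures, and Lebesgue almost every point lies in the basin of one of them.
\end{theorem}

Spanning polytopes form an open and dense set of full measure \cite[Section 3]{DGS}, and both theorems hold under the weaker condition of Definition~\ref{def:ws}. They rely on Theorem~\ref{th:exp}, which extends the main theorem of \cite{DGS} to all polytopes, with $k$ iterates in place of $2k$ and with an explicit constant. Theorem~\ref{thB} does not decide whether a prescribed law, such as $f(\theta)=\lambda\theta$, has SRB measures. We settle this only for the examples of section~\ref{sec:ex}.

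We now describe the proof of Theorem~\ref{thB}. Unstable manifolds are parallel beams, on which $\Phi$ is piecewise affine. The point is to show that thin beams grow. For a single piecewise affine expanding map, the corresponding problem was solved by Tsujii \cite{Ts1}. For piecewise smooth maps there are counterexamples \cite{Ts2}, although generic expanding maps behave well \cite{Cow}. Our affine maps change with the velocity and are not uniformly expanding, so these results do not apply.

If thin beams did not grow, they would produce a stationary process, carried by beams of zero volume, whose entropy is at least its rate of volume expansion. This is the viewpoint of boundary pressure, see \cite{BS}. We exclude such a process in two steps. A transcendence property of generic laws shows that the inequalities defining its itineraries can be solved strictly. This allows us to build an invariant flag of subspaces and a convex body in the associated graded space. Comparing the volumes of these bodies bounds the entropy.

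Section~\ref{sec:def} contains the definitions and precise statements. Generic laws are studied in section~\ref{sec:gen}, escape from corners in section~\ref{sec:esc}, and expansion in section~\ref{sec:exp}. The growth of beams is proved in section~\ref{sec:growth} and the main statements in section~\ref{sec:proof}. Section~\ref{sec:ex} treats acute simplexes.

\section{Definitions and Statements}\label{sec:def}

We write $\Ss$ for the unit sphere of $\Rr^d$, $d\ge2$, with its geodesic distance, and $\pi_E$ for the orthogonal projection onto a subspace $E$. For an isomorphism $L$ of Euclidean spaces, $\minexp(L)=\|L^{-1}\|^{-1}$, and $\det L>0$ is the factor by which $L$ multiplies volumes.

\subsection{Polytopes}
Let $P=\{h_1\ge0,\dots,h_N\ge0\}$ be a $d$-dimensional polytope with $N$ faces. Here $h_i$ is affine and its gradient $\eta_i$ is a unit vector. Put $\Pi_i=\{h_i=0\}$ and $F_i=P\cap\Pi_i$. Let $F_i^\circ$ be the relative interior of $F_i$, and let $\Sigma P=\partial P\setminus\bigcup_iF_i^\circ$. We call the indices $i$ \emph{letters}. For a set $I$ of letters, $N_I$ is the span of $\{\eta_i:i\in I\}$.

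\begin{defn}\label{def:ws}
$P$ is \emph{weakly spanning} if $N_I=\Rr^d$ whenever the convex hull of $\{\eta_i:i\in I\}$ contains the origin.
\end{defn}

Spanning polytopes are weakly spanning, because a dependent set of their normals has more than $d$ elements. For any polytope we set
\[
\gamma=\min\{\dist(\eta_j,N_I):\ \eta_j\notin N_I\}\in(0,1].
\]

\subsection{Contracting reflection laws}
A \emph{contracting law} is a $C^1$ map $f$ of $[0,\pi/2)$ to itself with $f(0)=0$ and $\lambda=\sup|f'|<1$. We extend it continuously to $\pi/2$. A velocity $v\in\Ss$ with $\cos\theta=-\ip v{\eta_i}\ge0$ is reflected by $F_i$ to
\begin{equation}\label{eq:G}
G_i(v)=\beta v+\alpha\eta_i,\qquad
\beta=\frac{\sin f(\theta)}{\sin\theta},\quad \alpha=\beta\cos\theta+\cos f(\theta),
\end{equation}
where $\beta=f'(0)$ if $\theta=0$. Put $b=\sin(\pi\lambda/2)$ and $c=\min\cos f$. Since $\sin(\lambda\theta)/\sin\theta$ is nondecreasing,
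\[
0\le\beta\le b<1,\qquad \alpha\ge\ip{G_i(v)}{\eta_i}=\cos f(\theta)\ge c>0 .
\]
The singular values of $DG_i$ are $|f'(\theta)|\le\lambda\le b$ and $\beta$. Hence $G_i$ is $b$-Lipschitz on the hemisphere where it is defined.

Let $\mathscr R$ be the set of odd $C^2$ functions on $[-\pi/2,\pi/2]$ with $0<f'<1$, endowed with the $C^2$ topology. These are the \emph{increasing laws}. For them $\beta>0$ and each $G_i$ is injective.

\subsection{Contracting billiard map}
The phase space $M$ consists of the pairs $(p,v)\in F_i^\circ\times\Ss$ with $\ip v{\eta_i}>0$. Its subsets $F_i^\circ\times\{v\}$ are called \emph{leaves}. If the ray from $p$ in direction $v$ leaves $P$ at $p'\in F_j^\circ$, then $\Phi(p,v)=(p',G_j(v))$. Let $M^+$ be the set where all forward iterates are defined, and let $D=\bigcap_{n\ge0}\Phi^n(M^+)$.

A \emph{generalized orbit} is a sequence $(i_k,p_k,v_k)$ with $i_k\ne i_{k-1}$, $p_k\in F_{i_k}$, $v_k\in\Ss$ and
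\[
\ip{v_{k-1}}{\eta_{i_k}}\le0,\qquad v_k=G_{i_k}(v_{k-1}),\qquad p_k-p_{k-1}\in[0,\infty)\,v_{k-1}.
\]
These conditions are closed, so generalized orbits form a compact space. The orbits of $\Phi$ are those with no $p_k$ in $\Sigma P$. A \emph{trajectory} is a sequence $(i_k,v_k)_{k\in\Zz}$ with $\ip{v_{k-1}}{\eta_{i_k}}<0$ and $v_k=G_{i_k}(v_{k-1})$. In all cases $\theta_k,\alpha_k,\beta_k$ denote the quantities in \eqref{eq:G} for the step from $v_{k-1}$ to $v_k$.

Along an orbit or a trajectory, let $A_k:\Pi_{i_{k-1}}\to\Pi_{i_k}$ be the projection parallel to $v_{k-1}$. Its linear part is $L_k:E_{k-1}\to E_k$, where $E_k=\eta_{i_k}^\perp$. We write $L_{[m,n]}=L_n\cdots L_{m+1}$. As in \cite{DGS}, we give $E_k$ the Jacobi norm $\|u\|=|\pi_{v_k^\perp}u|$. After one collision it satisfies $c|u|\le\|u\|\le|u|$. The projection $\eta^\perp\to v^\perp$ has determinant $|\ip v\eta|$, so in these norms
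\begin{equation}\label{eq:phi}
\varphi_k:=\log\det L_k=\log\frac{\ip{v_k}{\eta_{i_k}}}{|\ip{v_{k-1}}{\eta_{i_k}}|}
=\log\frac{\cos f(\theta_k)}{\cos\theta_k}\ge0 .
\end{equation}
Moreover $\minexp(L_k)\ge1$, see \eqref{eq:step} below.

\subsection{Invariant sets and hyperbolicity}\label{sub:hyp}
The bundle $E^{cu}$ is tangent to the leaves, and $D\Phi^n$ acts on it by $L_{[0,n]}$. We recall the splitting of \cite{DGS}. The iterates $(u_k,w_k)$ of a tangent vector at $x\in M^+$ satisfy $|w_k|\le b^k|w_0|$ and $u_{k+1}=L_{k+1}(u_k+z_k)$, where $z_k$ is linear in $w_k$ and $\|z_k\|\le\operatorname{diam}(P)|w_k|$. Therefore
\[
u_n=L_{[0,n]}u^*+O(b^n),\qquad u^*=u_0+\sum_{k\ge0}L_{[0,k]}^{-1}z_k ,
\]
and $E^s=\{u^*=0\}$ is uniformly contracted. If
\begin{equation}\label{eq:pos}
\liminf_{n\to\infty}\frac1n\log\minexp(L_{[0,n]})>0,
\end{equation}
then every vector outside $E^s$ has a positive Lyapunov exponent.

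An invariant probability measure on $M^+$ is \emph{hyperbolic} if almost everywhere no Lyapunov exponent vanishes. An invariant set $\Lambda\subset D$ is \emph{uniformly hyperbolic} if $\minexp(L_{[0,n]})$ grows exponentially, uniformly on $\Lambda$. A hyperbolic measure is \emph{SRB} if almost every point has a local unstable manifold, open in its leaf, and the conditional measures on leaves are absolutely continuous with respect to area. The \emph{basin} of $\mu$ is the set of $x\in M^+$ such that $\frac1n\sum_{k<n}\delta_{\Phi^kx}\to\mu$ weakly.

\subsection{Main results}
Define
\[
\kappa=\frac{\gamma^{d-1}\cos(\pi\lambda/2)}{3d},\qquad \sigma=\sqrt{1+\kappa^2}.
\]

\begin{theorem}\label{th:exp}
Let $P$ be any polytope and $f$ any contracting law. Along any orbit or trajectory, with $I=\{i_1,\dots,i_n\}$,
\[
\|L_{[0,n]}u\|^2\ge\|u\|^2+\kappa^2\,|\pi_{N_I}\pi_{v_0^\perp}u|^2\qquad(u\in E_0).
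\]
In particular $\minexp(L_{[0,n]})\ge\sigma$ as soon as $N_I=\Rr^d$.
\end{theorem}

The escaping time $T(x)\le\infty$ is the least $k$ such that any $k$ consecutive normals along the forward orbit of $x$ span $\Rr^d$.

\begin{corollary}\label{cor:UH}
On any polytope, an invariant set $\Lambda\subset D$ is uniformly hyperbolic if and only if $T$ is bounded on $\Lambda$.
\end{corollary}

\begin{theorem}\label{th:hyp}
Let $f$ be any contracting law.
\begin{enumerate}
\item On any polytope, an ergodic measure is hyperbolic if and only if the normals of the faces of positive measure span $\Rr^d$.
\item If $P$ is weakly spanning, then $\minexp(L_{[0,n]})\to\infty$ at every point of $M^+$, and every invariant probability measure is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:srb}
Let $P$ be weakly spanning. There is an open and dense set $\mathscr U\subset\mathscr R$ such that for $f\in\mathscr U$ the map $\Phi$ has finitely many ergodic SRB measures $\mu_1,\dots,\mu_s$, with the following properties.
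\begin{enumerate}
\item On every leaf, and hence in $M$, Lebesgue almost every point satisfies \eqref{eq:pos} and lies in the basin of some $\mu_a$.
\item Each basin has positive Lebesgue measure in $M$.
\item Every SRB measure is a convex combination of $\mu_1,\dots,\mu_s$.
\end{enumerate}
\end{theorem}

\section{Generic Reflection Laws}\label{sec:gen}

Let $\Bbbk\subset\Rr$ be the countable field generated by the coefficients of $h_1,\dots,h_N$. We use three standard facts on semialgebraic sets defined over $\Bbbk$, see \cite{BCR}. They are stable under projections. A point whose coordinates are algebraically independent over $\Bbbk$ is never on the boundary of such a set. If such a set is the graph of a function, then the value of the function at $z$ is algebraic over $\Bbbk(z)$.

\begin{defn}
A law $f\in\mathscr R$ is \emph{transcendental} if for all $m$ and all distinct $\omega_1,\dots,\omega_m\in(0,\pi/2)$,
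\begin{equation}\label{eq:S}
\trdeg_\Bbbk\Bbbk\big(\cos\omega_1,\cos f(\omega_1),\dots,\cos\omega_m,\cos f(\omega_m)\big)\ge m .
\end{equation}
\end{defn}

Conditions of this Schanuel type, and their genericity, are known from model theory \cite{Zil,LG,JKLS}. The case we need has a short proof.

\begin{lemma}\label{lem:dense}
Transcendental laws are residual, hence dense, in $\mathscr R$.
\end{lemma}

\begin{proof}
If \eqref{eq:S} fails, then $(\cos\omega_j,\cos f(\omega_j))_{j\le m}$ lies in an algebraic set $Y\subset\Rr^{2m}$ of dimension less than $m$, defined over $\Bbbk$. Fix such a $Y$ and disjoint compact intervals $\Omega_1,\dots,\Omega_m\subset(0,\pi/2)$ with rational endpoints. There are countably many choices. The laws for which this point avoids $Y$ for all $\omega\in\prod\Omega_j$ form an open set. It suffices to show that this set is dense.

Take smooth odd functions $\psi_j$ equal to $1$ on $\Omega_j$ and to $0$ on the other intervals. If $f+\sum t_j\psi_j\in\mathscr R$ is not in our set, then $t$ lies in the image of
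\[
\{(\omega,\phi)\in\textstyle\prod\Omega_j\times(0,\pi/2)^m:\ (\cos\omega_j,\cos\phi_j)_j\in Y\}
\]
under the Lipschitz map $(\omega,\phi)\mapsto(\phi_j-f(\omega_j))_j$. This image has Hausdorff dimension less than $m$, so it omits arbitrarily small $t$.
\end{proof}

Call a trajectory \emph{approximable} if each of its finite segments is a limit of the letters and velocities of billiard orbit segments in $P$. The law may vary along the approximating sequence. Given a set $I$ of letters, a sequence $(i_k,u_k)_{m\le k\le n}$ in $I\times\Rr^d$ is \emph{realizable} if there are points $q_k\in\Pi_{i_k}$ with
\[
q_{k+1}-q_k\in\Rr u_k,\qquad h_j(q_k)>0\quad\text{for all }j\in I\setminus\{i_k\}.
\]
Strict inequalities can be lost in a limit. The next result says that for transcendental laws they almost surely are not.

\begin{proposition}\label{prop:real}
Let $f$ be transcendental and let $(i_k,v_k)_{k\in\Zz}$ be a stationary ergodic random trajectory which is almost surely approximable and not periodic. Let $I$ be the set of letters of positive probability. Then almost surely all $v_k$ lie in $N_I$ and every finite segment is realizable.
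\end{proposition}

\begin{proof}
By \eqref{eq:G}, each step multiplies $\pi_{N_I^\perp}v_k$ by a factor at most $b$. As the past is infinite, $v_k\in N_I$. Almost surely each letter of $I$ occurs infinitely often in the future.

\smallskip
\emph{Step 1: almost surely $\theta_1,\theta_2,\dots$ take infinitely many values.}
Otherwise, by the ergodic theorem, the distribution of $\theta_1$ is carried by a finite set $\Theta$. By \eqref{eq:G},
\[
-\cos\theta_n=\beta_1\cdots\beta_{n-1}\ip{v_0}{\eta_{i_n}}+\big(\text{a function of }(i_k,\theta_k)_{1\le k\le n}\big).
\]
Since $\beta_k>0$, the vector $v_0\in N_I$ is determined by a finite word in $I\times\Theta$. So $(i_0,v_0)$ takes countably many values, and each value of positive probability recurs.

We claim that $v_0$ determines $i_0$. Suppose that $(i,v)$ and $(j,v)$ both have positive probability. Then there are two loops of reflections from $v$ to $v$, with last letters $i$ and $j$. Let $\omega_1,\dots,\omega_m$ be the distinct nonzero angles on these loops, and put $t_l^*=\sin f(\omega_l)/\sin\omega_l$. For a normal $\eta$ and $|t|<1$ define $\Psi_{\eta,t}:\Ss\to\Ss$ by
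\[
\Psi_{\eta,t}(y)=t\,\pi_{\eta^\perp}y+\sqrt{1-t^2|\pi_{\eta^\perp}y|^2}\;\eta .
\]
This map is analytic in $(t,y)$. It is $|t|$-Lipschitz, as one sees in polar coordinates, where it reads $\theta\mapsto\arcsin(t\sin\theta)$. A reflection with normal $\eta$ and angle $\omega_l$ agrees with $\Psi_{\eta,t_l^*}$ at the incoming velocity. One with angle $0$ agrees with $\Psi_{\eta,0}$.

Replace $t^*$ by a variable $t\in(-1,1)^m$. The two loops become contractions of $\Ss$, with fixed points $y(t)$ and $y'(t)$. These functions are analytic by the implicit function theorem, they are semialgebraic over $\Bbbk$, and $y(t^*)=y'(t^*)=v$. Hence all velocities on the loops are algebraic over $\Bbbk(t^*)$, and so are all $\cos\omega_l$ and $\cos f(\omega_l)$. By \eqref{eq:S} the numbers $t_l^*$ are algebraically independent over $\Bbbk$. Thus $y=y'$ near $t^*$, and by analyticity on all of $(-1,1)^m$. At $t=0$ this gives $\eta_i=\eta_j$, which proves the claim.

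Since the maps $G_i$ are injective, $v_{k-1}$ is now a fixed function of $v_k$. As $v_0$ recurs at arbitrarily large times, the trajectory is periodic, a contradiction.

\smallskip
\emph{Step 2: eventually each reflection raises the transcendence degree.}
Let $\Bbbk_n$ be the field of real numbers algebraic over $\Bbbk(v_0,\dots,v_n)$. Then $\cos\theta_n\in\Bbbk_{n-1}$, $\cos f(\theta_n)\in\Bbbk_n$, and $\Bbbk_n$ is algebraic over $\Bbbk_{n-1}(\cos f(\theta_n))$. Call $n$ \emph{new} if $\theta_n\notin\{0,\theta_1,\dots,\theta_{n-1}\}$. The transcendence degree rises by at most one at new times and is unchanged at other times. So the integer
\[
\trdeg_\Bbbk\Bbbk_n-\#\{\text{new times in }[1,n]\}
\]
is nonincreasing. By \eqref{eq:S} it is nonnegative, hence eventually constant. Therefore $\Bbbk_n\neq\Bbbk_{n-1}$ at every sufficiently late new time.

Let $n$ be such a time. The vector $v_n$ lies on the unit circle of the plane spanned by $v_{n-1}$ and $\eta_{i_n}$. On that circle the equation $\ip y{\eta_{i_{n+1}}}=-\cos\theta_{n+1}$ has at most two solutions, because its right side is nonzero. If $\cos\theta_{n+1}$ were in $\Bbbk_{n-1}$, the coordinates of $v_n$ would be too. So $\cos\theta_{n+1}\notin\Bbbk_{n-1}$, and $n+1$ is new. By Step 1 and induction, there is $n_0$ such that every $n>n_0$ is new and raises the transcendence degree.

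\smallskip
\emph{Step 3: realizability.}
For $k\ge n_0$ put $u_k=v_k/(\beta_{n_0+1}\cdots\beta_k)$. Then $u_k=u_{k-1}+t_k\eta_{i_k}$ for some real $t_k$. The field $\Bbbk_k$ is algebraic over $\Bbbk_{n_0}(t_{n_0+1},\dots,t_k)$, so by Step 2 the $t_k$ are algebraically independent over $\Bbbk_{n_0}$.

Take $m$ so large that every letter of $I$ occurs in $(n_0,m]$, and let $n>m$. Choose a basis of $N_I$ among the normals, and for each basis vector one time in $(n_0,m]$ at which it occurs. Each coordinate of $u_m$ is the corresponding $t_k$ plus an element of the field generated over $\Bbbk_{n_0}$ by the $t_k$ at the unchosen times. Hence the point
\[
z=(u_m,t_{m+1},\dots,t_n)\in N_I\times\Rr^{n-m}
\]
has algebraically independent coordinates over $\Bbbk$.

Every point of $N_I\times\Rr^{n-m}$ defines a sequence through the recursion $u_k=u_{k-1}+t_k\eta_{i_k}$. Let $\mathcal S$ be the set of points for which this sequence is realizable. It is semialgebraic over $\Bbbk$. Consider orbit segments with velocities $\tilde v_k=\tilde\beta_k\tilde v_{k-1}+\tilde\alpha_k\eta_{i_k}$ converging to $v_k$ for $m\le k\le n$. Since $\theta_k\ne0$, the vectors $v_{k-1}$ and $\eta_{i_k}$ are independent, so $\tilde\alpha_k\to\alpha_k$ and $\tilde\beta_k\to\beta_k$. The projection $\pi_{N_I}$ preserves $h_j$ for $j\in I$. So the sequences
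\[
\tilde u_k=|u_m|\,\pi_{N_I}\tilde v_k/(\tilde\beta_{m+1}\cdots\tilde\beta_k)
\]
are realized by the projected collision points. They give points of $\mathcal S$ converging to $z$. As $z\notin\partial\mathcal S$, we get $z\in\mathcal S$.

Thus the probability that all segments starting at time $m$ are realizable tends to $1$ as $m\to\infty$. By stationarity it equals $1$ for every $m$.
\end{proof}

\section{Escaping from Corners}\label{sec:esc}

The time an orbit spends near a corner need not be bounded, but it is always finite. The vector $e$ below plays the role of the barycentric direction in \cite[Section 4]{DGS}.

\begin{lemma}\label{lem:esc}
Let $I$ be the set of letters occurring infinitely often in a generalized orbit $(i_k,p_k,v_k)_{k\ge0}$. If the convex hull of $\{\eta_i:i\in I\}$ misses the origin, then $p_k\in\bigcap_{i\in I}F_i\subset\Sigma P$ for all large $k$.
\end{lemma}

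\begin{proof}
Let $e=\sum_{i\in I}a_i\eta_i$, with $a_i\ge0$, be the point of the convex hull nearest to the origin. Then $\ip e{\eta_i}\ge|e|^2>0$ for $i\in I$. By \eqref{eq:G}, for large $k$,
\[
\ip{v_k}e\ge\min\{\ip{v_{k-1}}e,0\}+c|e|^2 .
\]
So eventually $\ip{v_k}e\ge c|e|^2$. From then on $h=\sum a_ih_i$ satisfies
\[
h(p_{k+1})-h(p_k)\ge c|e|^2\,|p_{k+1}-p_k| .
\]
Since $h$ is bounded on $P$, the points $p_k$ converge. The limit lies in each $F_i$ with $i\in I$, so $h(p_k)\to0$. But $h(p_k)$ is nonnegative and eventually nondecreasing. Hence it is eventually zero, and $p_k$ is eventually equal to its limit. Finally, $I$ has at least two elements, so the limit lies in $\Sigma P$.
\end{proof}

\section{Uniform Expansion}\label{sec:exp}

The following argument bounds the displacement of a vector by the gain in its squared norm. Similar inductions are used for products of orthogonal projections, see \cite{GT}.

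\begin{proof}[Proof of Theorem~\ref{th:exp}]
Put $u_k=L_{[0,k]}u$, $J_k=\pi_{v_k^\perp}u_k$ and $s_k=\ip{u_k}{v_{k-1}}$. Since $u_k-u_{k-1}$ is parallel to $v_{k-1}$ and $u_k\perp\eta_{i_k}$, we have
\[
J_{k-1}=u_k-s_kv_{k-1},\qquad J_k=u_k-\beta_ks_kv_k .
\]
It follows that
\begin{equation}\label{eq:step}
|J_k|^2-|J_{k-1}|^2=(1-\beta_k^2)s_k^2,\qquad \ip{J_{k-1}}{\eta_{i_k}}=s_k\cos\theta_k .
\end{equation}
Define $\Delta\ge0$ by $\Delta^2=|J_n|^2-|J_0|^2=\sum_{k=1}^n(1-\beta_k^2)s_k^2$. Let $a_k$ be the length of the projection of $J_0$ onto the span of $\eta_{i_1},\dots,\eta_{i_k}$, with $a_0=0$. We must prove that $\kappa a_n\le\Delta$.

Fix $k<n$. Let $\pi$ be the projection onto that span and $\pi'=\mathrm{id}-\pi$. For $j\le k$ we have $\pi'v_j=\beta_1\cdots\beta_j\,\pi'v_0$. Summing the increments $J_j-J_{j-1}=s_j(v_{j-1}-\beta_jv_j)$ gives
\begin{equation}\label{eq:t}
\pi'J_k=\pi'J_0+t\,\pi'v_0,\qquad t=\sum_{j=1}^ks_j(1-\beta_j^2)\beta_1\cdots\beta_{j-1}.
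\end{equation}
The sum $\sum_j(1-\beta_j^2)\beta_1^2\cdots\beta_{j-1}^2$ telescopes and is at most $1$. So $|t|\le\Delta$ by the Cauchy--Schwarz inequality. Since $\ip{\pi'J_0}{v_0}=-\ip{\pi J_0}{v_0}$,
\begin{equation}\label{eq:pi}
|\pi J_k|^2=|J_k|^2-|\pi'J_k|^2\le a_k^2+\Delta^2+2t\ip{\pi J_0}{v_0}\le(a_k+\Delta)^2 .
\end{equation}

Let $\eta=\eta_{i_{k+1}}$. If $\pi'\eta=0$, then $a_{k+1}=a_k$. Otherwise write $\pi'\eta=(\sin\psi)e$, with $|e|=1$ and $|\pi\eta|=\cos\psi$. Then $\sin\psi\ge\gamma$. Using \eqref{eq:t}, and then \eqref{eq:step} and \eqref{eq:pi}, we get
\begin{align*}
\sin\psi\,|\ip{J_0}e|&\le\Delta+|\ip{J_k}\eta|+|\ip{J_k}{\pi\eta}|\\
&\le\Delta+\frac{\Delta}{\sqrt{1-b^2}}+(a_k+\Delta)\cos\psi\le a_k\cos\psi+\Delta',
\end{align*}
where $\Delta'=3\Delta/\sqrt{1-b^2}$. As $a_{k+1}^2=a_k^2+\ip{J_0}e^2$, this yields
\[
a_{k+1}\le(a_k+\Delta')/\sin\psi .
\]
The span increases at most $d$ times, and $\sin\psi=1$ the first time. Hence $a_n\le d\gamma^{1-d}\Delta'=\Delta/\kappa$.
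\end{proof}

\section{Growth of Beams}\label{sec:growth}

In this section $P$ is weakly spanning and $f\in\mathscr R$.

\subsection{Beams}
A \emph{beam} is a set $B=K\times\{v\}$, where the \emph{base} $K\subset F_i^\circ$ is nonempty, convex and open in $\Pi_i$, and $\ip v{\eta_i}\ge c$. Let $\ell_B$ be the area measure on $B$ multiplied by $\ip v{\eta_i}$, and let $|B|$ be its mass.

For a word $w=i_1\dots i_n$, let $B_w$ be the set of points of $B$ whose next $n$ collisions lie in $F_{i_1}^\circ,\dots,F_{i_n}^\circ$. We consider only words with $B_w\ne\emptyset$. The sets $B_w$ partition $B$ up to a null set. The map $\Phi^n$ is affine on $B_w$, and both $B_w$ and $\Phi^nB_w$ are beams. With $\rho_w=e^{-(\varphi_1+\dots+\varphi_n)}\le1$,
\begin{equation}\label{eq:push}
\Phi^n_*\ell_B=\sum_{|w|=n}\rho_w\,\ell_{\Phi^nB_w}.
\end{equation}
Put $Z_n(B)=\sum_{|w|=n}\rho_w$ and $Z_0(B)=1$. This is a version of the weighted multiplicity of \cite{Ts1} and of the $Z$-function of \cite{CM}.

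\begin{defn}
The law $f$ has the \emph{growth property} if there is $C_0$ such that every beam satisfies
\[
\sup_kZ_k(B)\le C_0,\qquad \limsup_{k\to\infty}Z_k(B)\le C_0|B| .
\]
\end{defn}

\begin{theorem}\label{th:growth}
Every transcendental law has a neighbourhood in $\mathscr R$ in which all laws have the growth property.
\end{theorem}

The proof is given in subsection~\ref{sub:pf}.

\subsection{An entropy inequality}
We consider stationary processes $Y_k=(i_k,v_k,Q_k)$, $k\in\Zz$, where $Q_k\subset F_{i_k}$ is compact and convex. Let $\FF_n$ be the $\sigma$-algebra generated by $(Y_k)_{k\le n}$, and let $H$ denote Shannon entropy. Call the process \emph{thin} if $\Ee\varphi_1<\infty$ and almost surely
\begin{enumerate}
\item[(a)] $(i_k,v_k)$ is an approximable trajectory;
\item[(b)] there are $p_k\in Q_k$ such that $(i_k,p_k,v_k)$ is a generalized orbit;
\item[(c)] $\dim Q_k\le d-2$.
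\end{enumerate}

We use the conditional convex hull of L\'epinette and Molchanov \cite{LM}. For a random closed set $X$, there is a smallest $\FF_0$-measurable random closed convex set containing $X$ almost surely. We call it the \emph{hull} of $X$. To obtain it, remove from $\Rr^d$ the open rational balls that $X$ misses with conditional probability one, and take the closed convex hull of what remains. By minimality, the hull of a cone is a cone.

\begin{proposition}\label{prop:ent}
If $f$ is transcendental, every ergodic thin process satisfies $H(i_1\mid\FF_0)<\Ee\varphi_1$.
\end{proposition}

\begin{proof}
If $\varphi_1=\varphi_2=0$, then $\theta_1=\theta_2=0$ and $\eta_{i_2}=-\eta_{i_1}$. This is impossible in a weakly spanning polytope, so $\Ee\varphi_1>0$. Suppose that $H(i_1\mid\FF_0)\ge\Ee\varphi_1$. Then the trajectory is not periodic and Proposition~\ref{prop:real} applies. Let $I$ be as in that proposition. All statements below hold almost surely. A prime denotes an object evaluated on the shifted process $(Y_{k+1})_k$. We write $A=A_1$ and $L=L_1$.

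\smallskip
\emph{Step 1: a flag determined by the past.}
The bijections $A_k$ extend each $q\in\Pi_{i_0}$ to a sequence $q_k\in\Pi_{i_k}$, $k\in\Zz$. By a \emph{constraint} we mean one of the affine functions $\xi(q)=h_j(q_k)$, with $k\in\Zz$ and $j\in I\setminus\{i_k\}$. By Proposition~\ref{prop:real}, any finitely many constraints are simultaneously positive at some point.

Let $X_0=\{q:q_k\in Q_k\text{ for all }k\}$, which is nonempty by (b). Let $K_0\subset Q_0$ be its hull, $W_0$ the affine span of $K_0$, and $U_0\subset E_0$ the direction of $W_0$. By (c), $U_0\ne E_0$. As long as $U_{l-1}\ne E_0$, define
\[
X_l=\{u\in E_0:\ d\xi(u)\ge0\text{ for every constraint }\xi\text{ vanishing on }W_{l-1}\}.
\]
Let $K_l$ be the hull of $X_l$, let $U_l$ be the linear span of $K_l$, and put $W_l=W_0+U_l$. Both $X_l$ and $K_l$ are closed convex cones containing $U_{l-1}$.

We check that $X_l\ne U_{l-1}$. Take finitely many constraints vanishing on $W_{l-1}$, a point $q$ where they are positive, and a point $p\in W_{l-1}$. Their differentials are positive on $q-p$ and vanish on $U_{l-1}$. So they are nonnegative on some unit vector orthogonal to $U_{l-1}$. By compactness, one such unit vector serves for all these constraints. Thus the dimensions of the $U_l$ increase strictly, and we obtain an $\FF_0$-measurable flag
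\[
U_0\subsetneq U_1\subsetneq\dots\subsetneq U_r=E_0,\qquad r\ge1 .
\]

\smallskip
\emph{Step 2: invariance of the flag.}
Let $I_-=\{i\in I:\ip{v_0}{\eta_i}<0\}$, a set which contains $i_1$. For $i,j\in I_-$ consider on $\Pi_{i_0}$ the difference of flight times
\[
\psi_{ij}=\frac{h_j}{|\ip{v_0}{\eta_j}|}-\frac{h_i}{|\ip{v_0}{\eta_i}|}=-\psi_{ji}.
\]
This expression is constant in the direction $v_0$. If $i\ne j$, then $h_i$ and $h_j$ are not proportional, so $\psi_{ij}$ is not identically zero on $\Pi_{i_0}$. Define the $\FF_0$-measurable sets
\begin{align*}
K_0(i)&=\{q\in K_0:\psi_{ij}(q)\ge0\text{ for all }j\in I_-\},\\
K_l(i)&=\{u\in K_l:d\psi_{ij}(u)\ge0\text{ for all }j\in I_-\text{ with }\psi_{ij}|_{W_{l-1}}=0\}.
\end{align*}
For $j\in I_-\setminus\{i_1\}$, the function $\psi_{i_1j}$ is a positive multiple of the constraint $h_j(q_1)$. Hence $X_l\subset K_l(i_1)$ for every $l\ge0$. We claim that
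\begin{equation}\label{eq:incl}
K_0'\subset AK_0(i_1),\qquad K_l'\subset LK_l(i_1)\quad(l\ge1),\qquad W_l'=AW_l\quad(l\ge0).
\end{equation}
Indeed, $X_0'=AX_0$ lies in the $\FF_1$-measurable closed convex set $AK_0(i_1)$. Minimality of the hull gives the first inclusion, and so $W_0'\subset AW_0$. Since $\dim W_0'$ and $\dim W_0$ have the same distribution, $W_0'=AW_0$. Next, $A$ identifies the constraints of the process with those of its shift. So $W_{l-1}'=AW_{l-1}$ implies $X_l'=LX_l$, and the same argument proves \eqref{eq:incl} at level $l$. In particular $U_l'=LU_l$.

\smallskip
\emph{Step 3: volumes.}
All metrics here come from the Jacobi norms. Let $\vol_0$ be Lebesgue measure on $W_0$, or the unit mass if $W_0$ is a point. For $l\ge1$, let $\vol_l$ be Lebesgue measure on the unit ball of $U_l/U_{l-1}$. We apply it to cones containing $U_{l-1}$ through their images in this quotient. Put
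\[
V=\prod_{l=0}^r\vol_l(K_l)\in(0,\infty),\qquad g(i)=\frac1V\prod_{l=0}^r\vol_l(K_l(i)).
\]
For $i\ne j$ in $I_-$, take the first $l$ such that $\psi_{ij}$ does not vanish identically on $W_l$. Then $K_l(i)\cap K_l(j)$ is $\vol_l$-null. So the products $\prod_lK_l(i)$ are essentially disjoint, and $\sum_{i\in I_-}g(i)\le1$. As $g$ is $\FF_0$-measurable, Gibbs' inequality gives
\begin{equation}\label{eq:gibbs}
H(i_1\mid\FF_0)\le\Ee[-\log g(i_1)].
\end{equation}

For $l\ge1$ let $\bar L_l:U_l/U_{l-1}\to U_l'/U_{l-1}'$ be induced by $L$. Since $\|L^{-1}\|\le1$, also $\|\bar L_l^{-1}\|\le1$. By \eqref{eq:incl},
\begin{align*}
\vol_l'(K_l')&\le\det\bar L_l\cdot\operatorname{Leb}\{u\in K_l(i_1)/U_{l-1}:\|\bar L_lu\|\le1\}\\
&\le\det\bar L_l\cdot\vol_l(K_l(i_1)).
\end{align*}
The cone $K_l(i_1)/U_{l-1}$ has nonempty interior, because the left side is positive. So the last inequality is strict unless $\|\bar L_lu\|=\|u\|$ on an open set, that is, unless $\bar L_l$ is an isometry. Also $\vol_0'(K_0')\le\det(L|_{U_0})\vol_0(K_0(i_1))$. The product of all these determinants is $\det L=e^{\varphi_1}$. Therefore
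\begin{equation}\label{eq:vol}
0\le-\log g(i_1)\le\varphi_1+\log V-\log V',
\end{equation}
and the second inequality is strict unless every $\bar L_l$ is an isometry.

If we truncate $\log V$ and $\log V'$ at levels $\pm n$, their difference has mean zero and is at least $-\varphi_1$. By Fatou's lemma, $\Ee[\log V-\log V']\le0$. Now \eqref{eq:gibbs} and our assumption force equality on the right of \eqref{eq:vol}. So the map $E_0/U_0\to E_1/U_0'$ induced by $L$ has determinant one. It contracts no vector, and hence it is an isometry.

\smallskip
\emph{Step 4: the contradiction.}
By stationarity, every $L_{[0,n]}$ induces an isometry on the nonzero space $E_0/U_0$. If $N_I=\Rr^d$, this contradicts Theorem~\ref{th:exp}, which gives $\|L_{[0,n]}^{-1}\|<1$ for large $n$.

Suppose that $N_I\ne\Rr^d$. As $P$ is weakly spanning, Lemma~\ref{lem:esc} applies to the generalized orbit defined by any $q\in X_0$. So $q_k\in\bigcap_{i\in I}\Pi_i$ for large $k$. The bijections $A_k$ fix this affine subspace pointwise, so it contains $X_0$, and hence $K_0$. Thus $U_0\subset N_I^\perp$. Since $v_0,v_1\in N_I$, the map $L$ is an isometry on $U_0$ as well. Then $\varphi_1=0$ almost surely, contradicting $\Ee\varphi_1>0$.
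\end{proof}

\subsection{Proof of Theorem~\ref{th:growth}}\label{sub:pf}
Let $f$ be transcendental. We claim that there are $n\ge1$, $\delta>0$ and a neighbourhood of $f$ in which
\begin{equation}\label{eq:nstep}
|B|<\delta\quad\Longrightarrow\quad Z_n(B)\le\tfrac12 .
\end{equation}
We argue by contradiction, with the construction used in Misiurewicz's proof of the variational principle.

If the claim fails, then for each $n$ there are a law $f_n$ with $\sup|f_n-f|<1/n$ and a beam $B$ for $f_n$ with $|B|<N^{-2n}$ and $Z_n(B)>1/2$. Choose a word $w=i_1\dots i_n$ at random with probability $\rho_w/Z_n(B)$. For $0\le k\le n$, let $Y_k=(i_k,v_k,Q_k)$ be the letter, the velocity and the closed base of $\Phi^kB_{i_1\dots i_k}$. It depends only on $i_1,\dots,i_k$. We have
\begin{gather}
H(w)=\log Z_n(B)+\Ee\sum_{k=1}^n\varphi_k\ge\Ee\sum_{k=1}^n\varphi_k-\log2,\label{eq:Hw}\\
\Ee|\Phi^kB_{i_1\dots i_k}|\le|B|\,\Ee\rho_w^{-1}\le2N^n|B|\le2N^{-n}.\label{eq:small}
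\end{gather}
For large $n$ the $Y_k$ lie in the space of triples $(i,v,Q)$ with $\ip v{\eta_i}\ge c/2$. This space is compact, with the Hausdorff metric on convex sets. Extend the sequence $(Y_k)$ by constants to $\Zz$, and shift it by an independent uniform time in $\{0,\dots,n-1\}$. Along a subsequence, these processes converge in distribution to a stationary process, again denoted by $(Y_k)$.

Almost surely, each finite segment of the limit is a limit of segments of the finite sequences. Each of the latter is followed by an orbit with $p_k\in Q_k$. This gives approximability and, by compactness, property (b) for the law $f$. Area is continuous on compact convex subsets of a face, so \eqref{eq:small} gives (c).

Fix $m$, and let $g(\,\cdot\mid Y_{-m},\dots,Y_0)$ be a positive probability vector on the letters, depending continuously on its arguments. For the finite sequences, the chain rule and Gibbs' inequality give
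\[
H(w)\le m\log N+\sum_{k=m}^{n-1}\Ee[-\log g(i_{k+1}\mid Y_{k-m},\dots,Y_k)].
\]
By \eqref{eq:phi}, $\varphi_1$ is a lower semicontinuous function of $(Y_0,Y_1)$ which is bounded below. Divide by $n$, use \eqref{eq:Hw} and pass to the limit. We obtain
\[
\Ee\varphi_1\le\Ee[-\log g(i_1\mid Y_{-m},\dots,Y_0)] .
\]
The infimum of the right side over $m$ and $g$ is $H(i_1\mid\FF_0)$, by martingale convergence and the density of continuous functions in $L^1$. So
\[
\Ee\varphi_1\le H(i_1\mid\FF_0)\le\log N .
\]
In particular $\theta_k<\pi/2$ almost surely, and the process is thin.

Invariant events are $\FF_0$-measurable up to null sets, by the ergodic theorem for the inverse shift. Hence both $\Ee\varphi_1$ and $H(i_1\mid\FF_0)$ are the averages of their values on the ergodic components. Almost every component is thin, so this contradicts Proposition~\ref{prop:ent}. The claim is proved.

Now assume \eqref{eq:nstep}. By \eqref{eq:push}, the words of length $k$ with $|\Phi^kB_w|\ge\delta$ have total weight $\sum\rho_w\le|B|/\delta$. Since $Z_n\le N^n$,
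\[
Z_{k+n}(B)=\sum_{|w|=k}\rho_wZ_n(\Phi^kB_w)\le\tfrac12Z_k(B)+N^n|B|/\delta .
\]
Iteration gives $Z_k(B)\le2N^n(2^{-k/n}+|B|/\delta)$. As $|B|$ is bounded, this is the growth property. \qed

\subsection{Itineraries}
In this subsection $f$ has the growth property. Let $\iota(x)=(i_k)_{k\ge0}$ be the itinerary of $x\in M^+$, let $S$ be the shift, and put $m_B=\iota_*\ell_B$. Measures on itineraries carry the total variation norm. The next lemma takes the place of the absolute continuity of stable manifolds.

\begin{lemma}\label{lem:lip}
There is $C$ such that $\|m_B-m_{B'}\|\le C\dist(v,v')$ for all beams $B=K\times\{v\}$ and $B'=K\times\{v'\}$ with the same base.
\end{lemma}

\begin{proof}
Put $\epsilon=\dist(v,v')$. Let $d_n(B,B')$ be the norm of $m_B-m_{B'}$ on the algebra generated by $i_0,\dots,i_n$. It suffices to prove, with a uniform constant $C_1$, that
\begin{equation}\label{eq:dn}
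d_n(B,B')\le C_1\epsilon\sum_{k=0}^nb^kZ_k(B).
\end{equation}
This is clear for $n=0$.

Let $K\subset F_i$, and let $K_j,K_j'\subset F_j$ be the bases of $\Phi B_j$ and $\Phi B'_j$, possibly empty. Suppose that $p\in K$ is sent along $v$ to $q\in K_j\setminus K_j'$. The projection of $q$ to $\Pi_i$ along $v'$ is not in $K$. It is within $O(\epsilon)$ of $p$, because $\ip v{\eta_i},\ip{v'}{\eta_i}\ge c$. So $p$ is within $O(\epsilon)$ of $\partial K$. Convex subsets of a face have uniformly bounded perimeter, so such points $p$ have measure $O(\epsilon)$. The same holds with $v$ and $v'$ exchanged.

For the $j$ with $K_j\cap K_j'\ne\emptyset$, let $\tilde B_j$ and $\tilde B_j'$ be the beams with this base and velocities $G_j(v)$ and $G_j(v')$. The weight $\rho_j=|\ip v{\eta_j}|/\ip{G_j(v)}{\eta_j}$ is Lipschitz in $v$. Hence \eqref{eq:push} gives, for a suitable uniform $C_1$,
\[
d_n(B,B')\le C_1\epsilon+\sum_j\rho_j\,d_{n-1}(\tilde B_j,\tilde B_j').
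\]
The new velocities are $b\epsilon$-close, and $\sum_j\rho_jZ_k(\tilde B_j)\le Z_{k+1}(B)$. So \eqref{eq:dn} follows by induction.
\end{proof}

\begin{proposition}\label{prop:symb}
There are finitely many ergodic $S$-invariant probabilities $\nu_1,\dots,\nu_s$, with sets of generic sequences $\Gamma_1,\dots,\Gamma_s$, such that every $m_B$ is carried by $\bigcup_a\Gamma_a$. For each $a$ there is a beam with $m_B(\Gamma_a)>0$.
\end{proposition}

\begin{proof}
We show that $S_*$ is constrictive in the sense of \cite{LLY}, that is, attracted to a compact set, and argue directly from there. By Blaschke's selection theorem, the indicators of convex subsets of a face are precompact in $L^1$. With Lemma~\ref{lem:lip}, this shows that the set of all $m_B$ is precompact in norm. So the closed convex hull $\mathcal K$ of $\{tm_B:0\le t\le2C_0,\ B\text{ a beam}\}$ is compact.

Let $\mathcal L$ be the norm closure of the cone of finite positive combinations of the $m_B$. It is $S_*$-invariant by \eqref{eq:push}. It is stable under restriction to cylinders, and hence to Borel sets. If $\nu=\sum t_jm_{B_j}$ is a finite positive combination of mass one, then $S^k_*\nu$ is a positive combination whose coefficients add up to $\sum t_jZ_k(B_j)$. This is at most $2C_0$ for large $k$. Since $S_*$ does not increase norms,
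\begin{equation}\label{eq:constr}
\dist(S^k_*\nu,\mathcal K)\to0\quad\text{for every probability }\nu\in\mathcal L .
\end{equation}

So all invariant probabilities in $\mathcal L$ lie in $\mathcal K$. Mutually singular probabilities are at distance $2$, so any family of them in $\mathcal K$ has bounded size. Restricting to invariant sets, we conclude that $\mathcal L$ contains finitely many ergodic probabilities $\nu_1,\dots,\nu_s$, and that every invariant probability in $\mathcal L$ is a combination of them.

Suppose that some $m_B$ charges the invariant set $\Gamma=(\bigcup_a\Gamma_a)^c$. By \eqref{eq:constr}, the Ces\`aro averages of its normalized restriction to $\Gamma$ have an accumulation point in norm. That point is an invariant probability in $\mathcal L$ carried by $\Gamma$, which is impossible. The last assertion holds because $\nu_a\in\mathcal L$ and $\nu_a(\Gamma_a)=1$.
\end{proof}

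\section{Proof of the Main Statements}\label{sec:proof}

\begin{proof}[Proof of Corollary~\ref{cor:UH}]
If $T\le k$ on $\Lambda$, then Theorem~\ref{th:exp} gives $\minexp(L_{[0,n]})\ge\sigma^{\lfloor n/k\rfloor}$ on $\Lambda$. If $T$ is unbounded, then $\Lambda$ contains arbitrarily long orbit segments whose normals are all orthogonal to some unit vector $u$. Along such a segment $L_ku=u$, so the expansion is not uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hyp}]
(1) Let $\mu$ be ergodic and let $I$ be the set of faces of positive measure. If $N_I\ne\Rr^d$, a nonzero vector of $N_I^\perp$ is fixed by all $L_k$ and has exponent zero. If $N_I=\Rr^d$, there is $k$ such that the points whose next $k$ normals span $\Rr^d$ have measure $a>0$. By the ergodic theorem, the first $n$ collisions of almost every orbit contain at least $(a+o(1))n/k$ disjoint spanning blocks. By Theorem~\ref{th:exp}, the limit inferior in \eqref{eq:pos} is at least $(a/k)\log\sigma$.

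(2) An orbit never meets $\Sigma P$. By Lemma~\ref{lem:esc}, the normals it meets infinitely often have the origin in their convex hull. They therefore span $\Rr^d$. So the orbit contains infinitely many disjoint spanning blocks, and $\minexp(L_{[0,n]})\to\infty$. By (1) every ergodic measure is hyperbolic. The general case follows by ergodic decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:srb}]
Let $\mathscr U$ be the interior of the set of laws with the growth property. It is dense by Lemma~\ref{lem:dense} and Theorem~\ref{th:growth}. We prove the conclusions for every $f\in\mathscr R$ with the growth property.

\smallskip
\emph{Construction of $\mu_a$.}
Choose a beam with $m_B(\Gamma_a)>0$, and let $\ell$ be the normalized restriction of $\ell_B$ to $\iota^{-1}\Gamma_a$. View $\ell$ as a measure on the compact space of forward generalized orbits. Let $\hat\mu_a$ be a weak limit point of the Ces\`aro averages of its shifts. It is shift invariant, and its letters have distribution $\nu_a$. Let $\mu_a$ be the distribution of $(p_0,v_0)$.

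By \eqref{eq:push}, on $\partial P\times\Ss$ we have
\[
\Phi^k_*\ell_B\le\area\otimes\sum_{|w|=k}\rho_w\delta_{v_w},
\]
where $v_w$ is the velocity of $\Phi^kB_w$. The second factor has mass at most $C_0$. Averaging and passing to a further subsequence, we find a finite measure $\zeta$ on $\Ss$ with
\begin{equation}\label{eq:dom}
\mu_a\le\area\otimes\,\zeta .
\end{equation}
So $\hat\mu_a$-almost surely no $p_k$ lies in $\Sigma P$. Thus $\hat\mu_a$ is carried by orbits, and $\mu_a$ is a $\Phi$-invariant probability on $M^+$. It is hyperbolic by Theorem~\ref{th:hyp}.

\smallskip
\emph{Ergodicity and basins.}
A two-sided orbit shares its letters with no other two-sided generalized orbit. Indeed, the velocities must agree because the $G_i$ are contractions. The difference of the positions is then a bounded sequence transported by the $L_k$, and it vanishes by Theorem~\ref{th:hyp}(2).

Every shift-invariant measure on forward generalized orbits extends to two-sided ones. Hence $\hat\mu_a$ is the only such measure whose letters have distribution $\nu_a$. Its two-sided extension is isomorphic to that of $\nu_a$, so $\mu_a$ is ergodic. If $\iota(x)\in\Gamma_a$, every limit point of the empirical measures of the orbit of $x$ has letter distribution $\nu_a$, and so equals $\hat\mu_a$. Thus $x$ is in the basin of $\mu_a$. Spanning blocks occur in $\iota(x)$ with positive frequency, so $x$ also satisfies \eqref{eq:pos}.

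Up to a null set, any leaf splits into finitely many pieces which $\Phi$ maps affinely onto beams. So (1) follows from Proposition~\ref{prop:symb}. By Lemma~\ref{lem:lip}, the inequality $m_B(\Gamma_a)>0$ persists when the velocity of $B$ is perturbed. With Fubini's theorem this gives (2).

\smallskip
\emph{The SRB property.}
By \eqref{eq:dom}, the conditional measures of $\mu_a$ on leaves are absolutely continuous, and $\mu_a\{\dist(p,\Sigma P)<\epsilon\}=O(\epsilon)$. By the Borel--Cantelli lemma, almost every two-sided orbit has $\dist(p_{-n},\Sigma P)\ge n^{-2}$ for large $n$. Counting spanning blocks in the past shows that $\|L_{[-n,0]}^{-1}\|$ decays exponentially. So the maps $A_k^{-1}$ carry a small neighbourhood of $p_0$ into $F_{i_{-n}}^\circ$ for all $n$, and shrink it exponentially. This neighbourhood in the leaf is a local unstable manifold, and $\mu_a$ is SRB.

Finally, by (1) any SRB measure $\mu$ is carried by the union of the basins. Integrating the empirical measures against $\mu$ gives (3). In particular there are no other ergodic SRB measures.
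\end{proof}

Theorems~\ref{thA} and~\ref{thB} are special cases of Theorems~\ref{th:hyp} and~\ref{th:srb}.

\section{Examples}\label{sec:ex}

Let $P$ be a simplex with acute dihedral angles. Thus there is $\phi\in(0,\pi/2)$ with $\ip{\eta_i}{\eta_j}\le-\sin\phi$ for all $i\ne j$. For the regular simplex one can take $\sin\phi=1/d$. Every simplex is spanning. The following proposition shows that the hypotheses of \cite{DGS} on $T$ fail on an open set of tables and laws. It also shows that Theorem~\ref{thA} cannot be strengthened to uniform hyperbolicity.

\begin{proposition}
Let $d\ge3$ and let $f\in\mathscr R$ satisfy $f(\pi/2)<\phi$. Then the conclusions of Theorem~\ref{th:srb} hold for $f$. However, $T=\infty$ almost everywhere, both for Lebesgue measure and for every SRB measure, and $D$ is not uniformly hyperbolic.
\end{proposition}

\begin{proof}
The velocity $v$ of a beam on $F_i$ makes an angle at most $f(\pi/2)$ with $\eta_i$. So
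\begin{equation}\label{eq:acute}
\ip v{\eta_j}\le-\sin(\phi-f(\pi/2))<0\qquad(j\ne i).
\end{equation}
Moving from a point of $F_j^\circ$ in the direction $-v$ increases every $h_l$ with $l\ne i$, so the motion ends in $F_i^\circ$. Call a beam \emph{full} if it is a whole leaf. We have shown that $\Phi$ maps a full beam, up to a null set, onto $d$ full beams, one on each of the other faces.

Full beams have size at least some $\delta>0$. Let $B$ be a beam and $\hat B$ the full beam containing it. Every $\Phi^k\hat B_w$ is full, so $\rho_w\le|\hat B_w|/\delta$. Therefore
\[
Z_k(B)\le\delta^{-1}\,\ell_{\hat B}\Big(\bigcup_{|w|=k,\ B_w\ne\emptyset}\hat B_w\Big).
\]
These unions decrease with $k$. By Theorem~\ref{th:hyp}(2), the sets $\hat B_w$ containing a given point of $M^+$ shrink to that point. So the intersection of the unions lies in the closure of $B$. This proves the growth property, and with it the conclusions of Theorem~\ref{th:srb}.

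By \eqref{eq:acute}, under the normalized measure of a full beam, each letter other than the current one has conditional probability bounded away from zero, given all earlier letters. So almost every itinerary contains arbitrarily long blocks $1212\dots12$. As $d\ge3$, it follows that $T=\infty$ almost everywhere on every beam, and hence on every leaf. The same then holds for Lebesgue measure and for the SRB measures. The latter are carried by $D$, so Corollary~\ref{cor:UH} completes the proof.
\end{proof}

\end{document}
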